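\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\qk{\mathbf{k}}
\def\db{\bar\partial}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Generic Global Existence for Quaternion-Valued KdV Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The initial value problem for the quaternion-valued KdV equation is studied on the line and, with zero mean, on the circle. The data in $H^s$, $s\geq9$, whose solutions blow up are shown to form a set of codimension at least two. Hence generic data of any size give global solutions, as do almost all data for every non-degenerate Gaussian measure. On the line the codimension is sharp, some essentially non-commutative solutions do blow up, and generic global existence fails for complex values. The same bound on the codimension holds for the soliton, periodic, rational and hybrid solutions made from KdV-Darboux kernels of any size. Related work and remaining questions are discussed at the end.
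\end{abstract}

\maketitle

\section{Introduction}

\subsection{The KdV Equation and Its Singularities}

Real-valued solutions of the Korteweg-de Vries (KdV) equation with square-integrable data exist for all time, because $\int u^2\,dx$ is conserved \cite{Bo}. For complex values this integral is no longer a norm, and solutions can blow up \cite{Bi,BW}. One might expect even worse behavior from the non-commutative equation
\begin{equation}
u_t=\tfrac34uu_x+\tfrac34u_xu+\tfrac14u_{xxx}\label{eqn:KdV}
\end{equation}
with values in the quaternions $\H$. However, Cobb, Kasman, Serna and Sparkman \cite[Theorem 3.3, Corollary 3.1]{CKSS} found that the $1$-soliton and periodic solutions
$$
u=2(\phi_x\phi^{-1})_x,\qquad \phi=\alpha e^{\lambda x+\lambda^3t}+\beta e^{-\lambda x-\lambda^3t},
$$
can be singular only when they are conjugate to complex-valued solutions. They left open the question of when combinations of such solutions are singular.

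This paper determines the form that their observation takes for arbitrary initial data. The main result, Theorem~\ref{thm:main}, says that blow-up has codimension at least two, both on the line and on the circle. No smallness or spectral assumption is made. Theorem~\ref{thm:sharp} shows that the number two cannot be improved on the line, and that singular solutions need not be commutative. Theorem~\ref{thm:kernels} treats all of the explicit families of \cite{CKSS}.

The idea is that a singularity occurs where a certain $\H$-linear operator fails to be invertible. That should impose four real conditions, and only the two variables $x$ and $t$ are available to meet them. The work lies in constructing the operator and proving that the four conditions are independent.

\subsection{Quaternionic Preliminaries}

\subsubsection{Complex Coefficients}

The spectral parameter $z$ lies in a copy of $\C$ whose unit $i$ commutes with $\qi,\qj,\qk$. It should not be confused with $\C_\qi=\R+\R\qi\subset\H$. The algebra $\H_\C=\H\otimes_\R\C\cong M_2(\C)$ has an operator norm, trace and determinant. On $q\in\H$ they equal $|q|$, $2\re q$ and $|q|^2$. The trace and determinant on $M_2(\H_\C)$ are those of $M_4(\C)$.

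A bar denotes the automorphism of $\H_\C$ that fixes $\H$ and sends $i$ to $-i$. A function is \emph{symmetric} if $f(\bar z)=\overline{f(z)}$, in which case it is $\H$-valued for real $z$. We write $f^-(z)=f(-z)$ and $\db=\partial/\partial\bar z$, so that $\db(f^-)=-(\db f)^-$. A prime or $\partial$ denotes the spatial derivative, and $d^2z$ is area measure.

\subsubsection{The Initial Value Problem}

Let $X^s$ be either $H^s(\R;\H)$ or the space of functions of mean zero in $H^s(\R/\Z;\H)$, and put $X=X^9$. The local theory of \cite{Bo,KPV} is a contraction argument based on bilinear estimates for $\partial(vw)$. It therefore applies to the four real components of \eqref{eqn:KdV} and gives the following.

\begin{proposition}\label{prop:local}
For $s\geq0$, each $u_0\in X^s$ has a maximal solution, which is continuous in $X^s$ and unique in Bourgain's space. Its interval of existence does not depend on $s$, and its $L^2$ norm is unbounded near any finite endpoint. The data whose solutions exist on a given compact interval form an open subset of $X^s$.
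\end{proposition}

Every solution that is continuous in $X$ lies in the uniqueness class. We call $u_0$ \emph{global} if its interval of existence is $\R$, and otherwise say that it \emph{blows up}.

\begin{remark}
On the circle a real mean is removed by a Galilean transformation. Non-real means are excluded because the linearization at $u\equiv\qi$ has Fourier modes that grow like $e^{3|k|t/2}$.
\end{remark}

\subsubsection{Sets of Codimension Two}

\begin{definition}\label{def:codim}
A subset of a separable Banach space $Y$ has \emph{codimension at least two} if it is contained in a countable union of sets
$$
\{u\in Y\ :\ \sigma(p,u)=0\hbox{ for some }p\},
$$
where each $\sigma$ is a $C^1$ map from an open subset of $\R^2\times Y$ to $\H$ whose partial derivative $D_u\sigma$ is everywhere onto.
\end{definition}

This is a special case of the rectifiable sets of \cite{BM}. The next two lemmas are standard transversality arguments.

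\begin{lemma}\label{lem:small}
A set of codimension at least two is meager, is null for every Gaussian measure of full support, and has a path-connected complement.
\end{lemma}
\begin{proof}
Allow $p\in\R^d$ with $d\leq3$, and fix a dense subspace $Y_0\subset Y$. Cover the zeros of $\sigma$ by countably many products of closed balls, on each of which $D_u\sigma$ is invertible on some fixed four-dimensional space $E\subset Y_0$. The zeros in one product project to a closed set $Z\subset Y$. By the implicit function theorem, $Z$ meets each coset of $E$ inside a $C^1$ image of a $d$-dimensional manifold, which is Lebesgue null. Hence $Z$ has empty interior.

Given a Gaussian measure $\gamma$, let $Y_0$ be its Cameron--Martin space. Fubini's theorem gives $\int_E\gamma(Z-e)\,de=0$, so $\gamma(Z)=0$ by quasi-invariance.

Finally, take $u_0,u_1$ outside the set. The $w$ for which the arc $(1-\tau)u_0+\tau u_1+\tau(1-\tau)w$, $0<\tau<1$, meets the set are covered by the case $d=3$. So some arc avoids it.
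\end{proof}

Below, $\delta$ denotes the derivative in a direction $\delta u\in Y$.

\begin{lemma}\label{lem:reduce}
Let $\cA(x,t,u)$ be a $C^1$ family of $\H$-linear Fredholm operators of index zero on a left or right quaternionic Hilbert space, defined on an open subset of $\R^2\times Y$. At a point where $\dim_\H\ker\cA=k\geq1$, take $\rho\neq0$ in the kernel and a bounded $\H$-linear functional $\ell\neq0$ vanishing on the range.
\begin{itemize}
\item[(a)] Near that point there is a $C^1$ function $\sigma$ with values in $\H$ that vanishes wherever $\dim_\H\ker\cA=k$. At the point itself $d\sigma=\ell(d\cA\,\rho)$. If $k=1$, then $\sigma$ vanishes exactly where $\cA$ is not invertible.
\item[(b)] Suppose that at every such point, for some choice of $\rho$ and $\ell$, the map $\delta u\mapsto\ell(\delta\cA\,\rho)$ is onto $\H$. Then the set of $u$ for which some $\cA(x,t,u)$ is not invertible has codimension at least two.
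\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the kernel at the given point and $\Pi$ the orthogonal projection onto the range there. At nearby points $\Pi\cA$ maps $\mathcal N^\perp$ isomorphically onto that range. So $\ker\Pi\cA$ has dimension $k$ and contains a unique $\tilde\rho\in\rho+\mathcal N^\perp$. Put $\sigma=\ell(\cA\tilde\rho)$, which has the stated derivative. If $\dim_\H\ker\cA=k$, then $\ker\cA=\ker\Pi\cA$ and $\sigma=0$. If $k=1$, then $\ell$ is injective on $\ker\Pi$, so $\sigma=0$ forces $\cA\tilde\rho=0$. For (b), cover each set $\{\dim_\H\ker\cA=k\}$ by countably many such neighborhoods on which $D_u\sigma$ is onto.
\end{proof}

\section{Solutions from KdV-Darboux Kernels}

For $J\in M_n(\H)$, let $\mathcal V_J$ be the space of rows $\Phi=(\phi_1,\ldots,\phi_n)$ of $\H$-valued functions with $\Phi_{xx}=\Phi J$ and $\Phi_t=\Phi_{xxx}$. These rows are real-analytic, and evaluation of $(\Phi,\Phi_x)$ at the origin identifies $\mathcal V_J$ with $\H^{2n}$. A \emph{KdV-Darboux kernel} is an element of some $\mathcal V_J$ whose Wronskian matrix $W=[\partial^{i-1}\phi_j]$ is invertible somewhere. By \cite[Theorem 2.1]{CKSS} (see also \cite{EGR}), it gives a solution $u_\Phi$ of \eqref{eqn:KdV} that is smooth wherever $W$ is invertible.

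\begin{theorem}\label{thm:kernels}
For every $n$ and $J$, the KdV-Darboux kernels for which $u_\Phi$ is singular somewhere in $\R^2$ form a set of codimension at least two in $\mathcal V_J$.
\end{theorem}
\begin{proof}
Suppose that $Wv=0$ and $\ell W=0$ at $(x,t)$, where $v\neq0$ and $\ell=(\ell_0,\ldots,\ell_{n-1})\neq0$. Then $\phi=\Phi v$ has $\partial^j\phi(x,t)=0$ for $j<n$. Some higher derivative is non-zero, since otherwise $\phi\equiv0$ and $W$ would be singular everywhere.

For large real $\kappa$ and $a\in\H$, take $\delta\Phi=a(\kappa-\partial)^{-1}\Phi\in\mathcal V_J$. The function $g=\sum_{j\geq0}\kappa^{-j-1}\partial^j\phi$ satisfies $g'=\kappa g-\phi$, so $\partial^jg=\kappa^jg$ at $(x,t)$ for $j\leq n$. Hence
$$
\ell\,\delta W\,v=\Big(\sum_j\ell_j\kappa^j\Big)\,a\,g(x,t).
$$
Both outer factors are non-zero for large $\kappa$, so this expression takes every value in $\H$. Lemma~\ref{lem:reduce}(b) applies.
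\end{proof}

\begin{example}
Fix non-zero $\lambda_1,\ldots,\lambda_n$ and let $J=\diag(\lambda_j^2)$. Then $\mathcal V_J$ consists of all rows with $\phi_j=\alpha_je^{\lambda_jx+\lambda_j^3t}+\beta_je^{-\lambda_jx-\lambda_j^3t}$. So almost every combination of $n$ breathers and periodic waves with these exponents is non-singular. Nilpotent blocks in $J$ give the rational and hybrid solutions.
\end{example}

\section{Construction of Solutions from Initial Data}

For $k>0$ put
$$
D_k=\{z\in\C\ :\ |\re z|\,|z|^2>k\},\qquad S_k=\C\setminus D_k,
$$
and let $\Gamma_k$ be the oriented boundary of $S_k$. The set $D_k$ has a right and a left component. The set $S_k$ has finite area, and $|\re z^3|\leq3k$ on it. It also lies in a strip, so by the Phragm\'en--Lindel\"of principle an entire function of finite order that is bounded on $\Gamma_k$ is bounded on $S_k$. The use of Weyl functions on regions of this shape is due to Kotani \cite{Ko}.

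\subsection{The Weyl Function}

The Riccati equation
\begin{equation}
m'+m^2+u=z^2\label{eqn:riccati}
\end{equation}
has approximate solutions $\mu_N=z+\sum_{j=1}^Nm_jz^{-j}$, where $m_1=-u/2$ and $2m_{j+1}=-m_j'-\sum_{k=1}^{j-1}m_km_{j-k}$. In particular $m_2=u'/4$ and $m_3=-(u''+u^2)/8$.

\begin{lemma}\label{lem:weyl}
Given $R$, there is a constant $C$ such that the following holds for all sufficiently large $c$. For $\|u\|_X<R$ and $z\in D_c$, equation \eqref{eqn:riccati} has a unique solution $m(x,z)$ with $\|m-\mu_7\|_{H^2}\leq|z|^{-5}$, and $\|m-z\|_{H^5}\leq C|z|^{-1}$. It is symmetric and holomorphic in $z$, and extends holomorphically in $u$ to the complexified ball with the same bounds. The operator $L_zw=w'+mw+wm$ is invertible from $H^3$ to $H^2$, and
\begin{equation}
\|L_z^{-1}w\|_{H^2}\leq C|z|^{-1}\|w\|_{H^5}.\label{eqn:Linv}
\end{equation}
\end{lemma}
\begin{proof}
Let $N$ be $4$ or $7$ and work in $H^{9-N}$. Then
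$$
\nu=\mu_N-z=-\frac{u}{2z}+O(|z|^{-2}),\qquad e=\mu_N'+\mu_N^2+u-z^2=O(|z|^{-N}).
$$
We claim that $\tilde Lw=(\partial+2z)w+\nu w+w\nu$ has an inverse of norm at most $C|z|^2/c$. This is true of $\partial+2z$, whose inverse has norm at most $1/(2|\re z|)$.

On the line, $(\partial+2z)^{-1}$ is convolution with a function of $L^2$ norm at most $|z|c^{-1/2}$. Estimating $\nu w+w\nu$ and its derivatives in $L^1$ shows that $w\mapsto(\partial+2z)^{-1}(\nu w+w\nu)$ has norm $O(c^{-1/2})$. On the circle, $u$ has a periodic primitive $\partial^{-1}u$. With $g=1+\partial^{-1}u/(2z)$, the operator $w\mapsto g^{-1}\tilde L(gwg)g^{-1}$ is $\partial+2z+O(|z|^{-2})$. In both cases a Neumann series proves the claim.

For $m=\mu_N+r$, equation \eqref{eqn:riccati} reads $r=-\tilde L^{-1}(e+r^2)$. For large $c$ this is a contraction on the ball $\|r\|\leq|z|^{2-N}$. Its iterates are holomorphic and respect the symmetry. Since $L_z-\tilde L=O(|z|^{-2})$, we also have $\|L_z^{-1}\|\leq C|z|^2/c$. The difference $w=O(|z|^{-2})$ of the solutions for $N=4$ and $N=7$ satisfies $L_zw=-w^2$ in $H^2$, so it vanishes for large $c$. Finally, with $L^0=2z-L_z$,
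$$
L_z^{-1}=\sum_{j=0}^2(2z)^{-j-1}(L^0)^j+(2z)^{-3}L_z^{-1}(L^0)^3,
$$
which gives \eqref{eqn:Linv}.
\end{proof}

For a $2\times2$ matrix function $\xi(x)$ define
$$
U_z=\begin{pmatrix}0&1\\z^2-u&0\end{pmatrix},\qquad
\nabla_z\xi=\xi'-U_z\xi+\xi U_z,\qquad
[\xi]_z=(-m,\ 1)\,\xi\begin{pmatrix}1\\m\end{pmatrix}.
$$
Differentiating and using \eqref{eqn:riccati} gives
\begin{equation}
L_z[\xi]_z=[\nabla_z\xi]_z.\label{eqn:bracket}
\end{equation}

\subsection{The Fredholm Operator Associated to the Data}

Fix $R$ and a large $c$, and write $D=D_{3c}$ and $S=S_{3c}$. Let $\chi$ be a smooth cutoff equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. The function
$$
M=z+\chi(2|z|^3/c)\,(\mu_7-z)+\chi(|\re z||z|^2/c)\,(m-\mu_7)
$$
is smooth and symmetric on $\C$. It equals $m$ on $D$ and equals $z$ for $|z|^3\leq c$. For large $c$ and $z\neq0$, the difference $\Delta=M-M^-$ is invertible, with $\Delta^{-1}=O(|z|^{-1})$. Put $\omega=\Delta^{-1}\db M$. It is supported in $S$ and vanishes near $0$. Since the second cutoff has gradient $O(|z|^2)$,
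\begin{equation}
\|\omega(\cdot,z)\|_{H^2}\leq C(1+|z|)^{-4}.\label{eqn:omega}
\end{equation}

Let $\cH$ be the space of symmetric functions in $L^2(S;\H_\C)$, which is a left quaternionic Hilbert space. For each $(x,t,u)$ define
$$
\cC\rho(z)=\frac1\pi\int_S\frac{\rho(\zeta)}{z-\zeta}\,d^2\zeta,\qquad
\cT f=(f-e^{-2tz^3}f^-)\,\omega(x,z),\qquad K=\cT\cC.
$$

\begin{lemma}\label{lem:K}
\begin{itemize}
\item[(a)] The operators $K(x,t,u)$ form a $C^1$ family of compact $\H$-linear operators on $\cH$. On the line, for fixed $u$, $\|K\|\to0$ as $|x|\to\infty$, uniformly for bounded $t$.
\item[(b)] Suppose $\rho\in\cH$, $f=f_0+\cC\rho$ with $f_0$ constant, and $\rho=\cT f$. Then $f$ is smooth, $\db f=\cT f$, $\sup|f|\leq C(|f_0|+\|\rho\|)$, and
$$
f=f_0+\frac1{\pi z}\int_S\rho\,d^2z+O(|z|^{-2}).
$$
\item[(c)] A smooth $f$ solves $\db f=\cT f$ if and only if $F=fe^{tz^3}$ equals $A+BM$ with $A$ and $B$ even and entire. In that case $B=(F-F^-)\Delta^{-1}$.
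\end{itemize}
\end{lemma}
\begin{proof}
The part of $\cC$ with $|z-\zeta|<\epsilon$ has norm $O(\epsilon)$ on $L^2(S)$. The rest is Hilbert--Schmidt because $S$ has finite area. So $K$ is compact. The multipliers $\omega$ and $e^{-2tz^3}\omega$ are $C^1$ functions of $(x,t,u)$ with values in $L^\infty(S)$. This follows from \eqref{eqn:omega}, using $H^2\subset C^{1,1/2}$ for $x$, the decay of $z^3\omega$ for $t$, and Cauchy's estimates for $u$. The functions $\omega(\cdot,z)$ form a precompact subset of $H^2$, so on the line they decay uniformly. This proves (a).

By Young's inequality, $\cC$ maps $L^2(S)$ to $L^4(S)$ and $L^4(S)$ to $L^\infty(\C)$. This gives the bound in (b), and then $\rho=O(|z|^{-4})$. The expansion follows by applying $z\,\cC\rho=\frac1\pi\int\rho+\cC(z\rho)$ twice. Smoothness follows from elliptic regularity.

The equation in (c) says $\db F=(F-F^-)\omega$, and $A+BM$ satisfies it. Conversely, $B=(F-F^-)\Delta^{-1}$ and $A=F-BM$ are even, and they are holomorphic near $0$. The equation becomes $\db A+(\db B)M=0$. Replacing $z$ by $-z$ gives $\db A+(\db B)M^-=0$. Hence $\db B=\db A=0$.
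\end{proof}

\subsection{A Criterion for Blow-Up}

\begin{theorem}\label{thm:criterion}
Let $\|u_0\|_X<R$. The solution with data $u_0$ exists on $[0,T]$ if and only if $I-K(x,t,u_0)$ is invertible for all $x$ and all $t\in[0,T]$. In that case
\begin{equation}
u(x,t)=u_0(x)-\frac2\pi\,\frac{\partial}{\partial x}\int_S(I-K)^{-1}\cT1\;d^2z.\label{eqn:recon}
\end{equation}
The same holds for negative times.
\end{theorem}
\begin{proof}
Suppose the solution exists on $[0,T]$. By Lemma~\ref{lem:weyl} there is $k>3c$ such that the Weyl functions $m(t)$ of $u(t)$ are all defined on $\overline{D_k}$, with $m(0)=M$ there. Equation \eqref{eqn:KdV} is equivalent to $\partial_tU_z=\nabla_zV$, where
$$
V=\begin{pmatrix}-u'/4&z^2+u/2\\(z^2+u/2)(z^2-u)-u''/4&u'/4\end{pmatrix}.
$$
Difference quotients in \eqref{eqn:riccati} give $L_zm_t=-u_t$. Since $[V]_z\in H^3$, identity \eqref{eqn:bracket} then shows that $m_t=[V]_z$.

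Fix $x$ and solve $Y_t=VY$ with $Y(0)=I$. Both $Y$ and $Y^{-1}$ are even, symmetric, entire functions of $z$ of finite order. The equation for $m_t$ gives
\begin{equation}
Y(t)\begin{pmatrix}1\\m(0)\end{pmatrix}=\begin{pmatrix}1\\m(t)\end{pmatrix}g(t),\qquad
g_t=\Big(\big(z^2+\tfrac u2\big)m-\tfrac{u'}4\Big)g,\quad g(0)=1.\label{eqn:Y}
\end{equation}
The coefficient of $g$ is $z^3-(u''+3u^2)/(8z)+O(|z|^{-2})$. So on $\overline{D_k}$
$$
ge^{-tz^3}=1+\frac{g_1}z+O(|z|^{-2}),\qquad g_1=-\frac18\int_0^t(u''+3u^2)\,dt,
$$
and $-2g_1'=u(t)-u_0$ by \eqref{eqn:KdV}.

Let $(A,B)$ be the first row of $Y(t)$ and put $f=(A+BM)e^{-tz^3}$, which equals $ge^{-tz^3}$ on $\overline{D_k}$. By Lemma~\ref{lem:K}(c), $A$ and $zB$ are bounded on $\Gamma_k$, and hence on $S_k$. So $f$ is bounded on $\C$. With $\rho=\db f=\cT f$, Liouville's theorem gives $f=1+\cC\rho$. Thus $(I-K)\rho=\cT1$ and $g_1=\frac1\pi\int\rho$. This proves \eqref{eqn:recon} once $I-K$ is known to be injective.

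To see that it is, let $\rho=K\rho$, write $\cC\rho=(A+BM)e^{-tz^3}$, and put $(\hat A,\hat B)=(A,B)Y(t)^{-1}$. By \eqref{eqn:Y}, $\hat A+\hat Bm(t)=O(|z|^{-1})$ on $\overline{D_k}$. Comparing $z$ with $-z$ shows that $\hat A$ and $\hat B$ tend to zero there. They are entire of finite order, so they are also bounded on $S_k$, and therefore vanish. Hence $\rho=0$.

Conversely, suppose $I-K$ is invertible for all $x$ and $t\in[0,T]$. By Lemma~\ref{lem:K}(a) the inverses are uniformly bounded. So are $\rho=(I-K)^{-1}\cT1$ in $\cH$ and $f=1+\cC\rho$ in $L^\infty$. We have
$$
\rho'=(I-K)^{-1}\big[(f-e^{-2tz^3}f^-)\,\omega'\big].
$$
For as long as the solution exists within $[0,T]$, formula \eqref{eqn:recon} therefore gives $|u(x,t)-u_0(x)|^2\leq C\int_S|\omega'(x,z)|^2d^2z$. By \eqref{eqn:omega}, the $L^2$ norm of $u(t)$ stays bounded, and Proposition~\ref{prop:local} excludes blow-up on $[0,T]$.
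\end{proof}

\section{Variations of the Initial Data}

In this section $(x,t,u)$ is a point at which $I-K$ is not invertible. The goal is to verify the hypothesis of Lemma~\ref{lem:reduce}(b).

\subsection{Lemmas on Null Vectors}

Choose $\rho\neq0$ with $K\rho=\rho$, and put $f=\cC\rho$ and $F=fe^{tz^3}=A+BM$. The pairing $\langle\eta,h\rangle=\int_S\eta h\,d^2z$ on $\cH$ is $\H$-valued and represents every bounded $\H$-linear functional of $\eta$. Choose $h\neq0$ annihilating the range of $I-K$. By Fubini's theorem this means
$$
h=\cC(e^{2tz^3}\omega^-h^--\omega h).
$$
As in Lemma~\ref{lem:K}(b), this formula extends $h$ smoothly to $\C$ with $h=O(|z|^{-1})$. The function $G=he^{-tz^3}$ satisfies
\begin{equation}
\db G=\omega^-G^--\omega G=\db(G^-).\label{eqn:G}
\end{equation}
Since $\db M=\Delta\omega$ and $\db(M^-)=\Delta\omega^-$, it follows that
$$
\beta_1=G-G^-\qquad\hbox{and}\qquad\beta_2=MG-M^-G^-
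$$
are odd entire functions. They do not both vanish identically, because $\Delta G=\beta_2-M^-\beta_1$. On each $S_k$ we have $B=O(|z|^{-2})$ and $A,G=O(|z|^{-1})$.

\begin{lemma}\label{lem:variation}
For $\delta u\in X$,
$$
\langle\delta K\rho,h\rangle=\int_S\db(B\,\delta M\,G)\,d^2z,
$$
and $\delta M=-(L_z^{-1}\delta u)(x)$ on $\overline D$.
\end{lemma}
\begin{proof}
The left side is $\int_SB\Delta\,\delta\omega\,G\,d^2z$, and $\Delta\,\delta\omega=\db\,\delta M-(\delta M-\delta M^-)\omega$. Replace $z$ by $-z$ in the term containing $\delta M^-$ and use \eqref{eqn:G}. The last assertion is the linearization of \eqref{eqn:riccati}.
\end{proof}

\begin{lemma}\label{lem:irrational}
Let $p$ and $q$ be symmetric entire $\H_\C$-valued functions, both even or both odd, that are $O(e^{C|z|^3})$. If $p=qm$ or $p=mq$ throughout one component of $D$, where $m=m(x,z)$, then $p\equiv q\equiv0$.
\end{lemma}
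\begin{proof}
Suppose $q\not\equiv0$. Then $\det q\not\equiv0$, because $\det q=|q|^2$ on $\R$. Put $d(z)=\det(p-zq)$. On the given component,
$$
d(z)=\det q\,\det(m-z),\qquad d(-z)=\det q\,\det(m+z).
$$
So $d\not\equiv0$, and $|d(z)|\leq C|z|^{-4}|d(-z)|=C|z|^{-4}|d(-\bar z)|$ there. Take $\epsilon=\pm4c/r^2$ with the sign of the component. For large $r$,
\begin{equation}
\int_r^{2r}\log\left|\frac{d(\epsilon+iy)}{d(-\epsilon+iy)}\right|dy\leq-r\log r.\label{eqn:log}
\end{equation}
On the other hand, $\log|d|\leq Cr^3$ for $|z|\leq20r$. Jensen's formula and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti} show that for $|z|\leq3r$ the logarithmic derivative of $d$ is $\sum_j(z-z_j)^{-1}+O(r^2)$, where the sum has $O(r^3)$ terms. Up to sign, the left side of \eqref{eqn:log} is the integral of its real part over a rectangle of width $2|\epsilon|$ and height $r$. Each $z_j$ contributes at most $2\pi|\epsilon|$ in absolute value. The integral is therefore $O(|\epsilon|r^3)=O(r)$, contradicting \eqref{eqn:log}.
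\end{proof}

\subsection{Data on the Line}

The variations used here are a non-commutative version of the classical squared eigenfunction symmetries of KdV. (Compare the flows generated by the diagonal Green's function in \cite{KV}.)

\begin{proposition}\label{prop:line}
On the line, let $\kappa\in D$ be real and put $P=m(\cdot,\kappa)$ and $Q=m(\cdot,-\kappa)$. If $a:\R\to\H$ solves $a'=Pa+aQ$, then $\delta u=-2a'$ belongs to $X$ and
\begin{equation}
\langle\delta K\rho,h\rangle=\frac{\pi}{2\kappa}\,f(\kappa)\,a(x)\,\big(P(x)-Q(x)\big)\,h(\kappa).\label{eqn:key}
\end{equation}
For all positive $\kappa\in D$ outside a discrete set, the right side is a bijective function of $a(x)\in\H$.
\end{proposition}
\begin{proof}
By \eqref{eqn:riccati}, $(P-Q)'=-P(P-Q)-(P-Q)Q$. Thus $|a|'=|a|\re(P+Q)$ and $|P-Q|'=-|P-Q|\re(P+Q)$. So $|a||P-Q|$ is constant and $a$ is bounded. Bootstrapping in \eqref{eqn:riccati} gives $P-\kappa,Q+\kappa\in H^{10}$. Then $a'=(P-\kappa)a+a(Q+\kappa)$ lies in $H^9$ by induction.

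Define
$$
n=a+\frac{(P-M)\,a\,(M-Q)}{z^2-\kappa^2}.
$$
For $z\in D$ with $z\neq\pm\kappa$, the constant terms cancel, so that $n\in H^3$. The identities
\begin{align*}
(P-m)'&=\kappa^2-z^2-(P-m)P-m(P-m),\\
(m-Q)'&=z^2-\kappa^2-(m-Q)m-Q(m-Q)
\end{align*}
give $L_zn=2a'$. Hence $n=\delta M$ on $D$.

Now evaluate at $x$. The function $B(n-\delta M)G$ is smooth, supported in $S$ and $O(|z|^{-3})$. By Stokes' theorem we may replace $\delta M$ by $n$ in Lemma~\ref{lem:variation}. Using $BM=F-A$, write $BnG=I_1-I_2$, where
$$
I_1=BaG+\frac{(A+BP)\,a\,(M-Q)G}{z^2-\kappa^2},\qquad I_2=\frac{f\,a\,(M-Q)\,h}{z^2-\kappa^2}.
$$
The function
$$
I_1-I_1^-=Ba\beta_1+\frac{(A+BP)\,a\,(\beta_2-Q\beta_1)}{z^2-\kappa^2}
$$
is holomorphic near $S$, so $\int_S\db I_1=\frac12\int_S\db(I_1-I_1^-)=0$. The function $I_2$ is $O(|z|^{-3})$ in every direction. It is holomorphic on $D$ except for at most a simple pole at $\kappa$, since $M(-\kappa)=Q$. So $-\int_S\db I_2=\pi\operatorname{Res}_\kappa I_2$, which is \eqref{eqn:key}.

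If $f$ vanished on the right component of $D$, then $A=-Bm$ there. If $h$ did, then $\beta_2=m\beta_1$ on the left component. Lemma~\ref{lem:irrational} rules out both. So $f(\kappa)$ and $h(\kappa)$ are non-zero quaternions outside a discrete set.
\end{proof}

\subsection{Periodic Data}

The variations above are usually not periodic, so on the circle we argue by duality.

\begin{proposition}\label{prop:circle}
On the circle, $\delta u\mapsto\langle\delta K\rho,h\rangle$ maps $X$ onto $\H$.
\end{proposition}
\begin{proof}
Suppose not. After multiplying $\rho$ on the left by a non-zero quaternion, we have $\tr\langle\delta K\rho,h\rangle=0$ for all $\delta u$. For periodic $w\in H^5$ with values in $\H_\C$, put
$$
\Lambda(w)=\frac1{\pi i}\int_{\Gamma_k}\tr\big(B\,(L_z^{-1}w)(x)\,G\big)\,dz.
$$
By \eqref{eqn:Linv} and Cauchy's theorem, this converges and is independent of $k\geq3c$. By Lemma~\ref{lem:variation} and Stokes' theorem, $\Lambda$ vanishes on all functions of mean zero.

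Let $N=z^{-1}(\beta_1,\beta_2)^T(A,B)$. This matrix is even, entire and symmetric. For real $z$ outside a discrete set it is the product of a non-zero quaternionic column and row, so it has rank one over $\H$. We will reach a contradiction by showing that $N\equiv0$.

\emph{Step 1: a monodromy equation.} For $\kappa\in\C$ and periodic matrix functions $\xi\in H^5$, define
\begin{equation}
\cE_\kappa(\xi)=\frac1{\pi i}\int_{\Gamma_k}\frac{\tr\big(B\,(L_z^{-1}[\xi]_z)(x)\,G\big)}{z^2-\kappa^2}\,dz-\Lambda(\xi_{12}),\label{eqn:E}
\end{equation}
where $k\geq3c$ is large enough that $\kappa$ is interior to $S_k$. The numerator is $O(|z|^{-2})\|\xi\|_{H^5}$ by \eqref{eqn:Linv}. So $\cE_\kappa$ is independent of $k$, and it is even, entire and symmetric in $\kappa$.

From \eqref{eqn:bracket} we get, for smooth $\xi$,
$$
[\nabla_\kappa\xi]_z=L_z[\xi]_z+(z^2-\kappa^2)\big(L_z\xi_{12}+\xi_{11}-\xi_{22}-\xi_{12}'\big).
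$$
Also $(\nabla_\kappa\xi)_{12}=\xi_{11}-\xi_{22}+\xi_{12}'$ and $\Lambda(\xi_{12}')=0$. Hence, with $\xi$ evaluated at $x$,
$$
\cE_\kappa(\nabla_\kappa\xi)=\frac1{\pi i}\int_{\Gamma_k}\tr\Big(\frac{B[\xi]_zG}{z^2-\kappa^2}+B\xi_{12}G\Big)dz.
$$
Substitute $B\,(-m,1)=(A,B)-(F,0)$. The term containing $F$ is holomorphic and $O(|z|^{-3})$ on $D_k$, because the exponentials in $F$ and $G$ cancel. It contributes nothing. The remaining integrand may be replaced by its odd part,
$$
\tfrac12\tr\Big(\frac{zN\xi}{z^2-\kappa^2}\Big)+\tfrac12\tr(B\xi_{12}\beta_1).
$$
Taking residues in $S_k$ gives $\cE_\kappa(\nabla_\kappa\xi)=\tr(N(\kappa)\xi(x))$.

Viewed as a matrix distribution through the trace pairing, $\cE_\kappa$ therefore solves $\nabla_\kappa\cE_\kappa=0$ away from $x$ and jumps by $-N(\kappa)$ at $x$. Let $\Psi'=U_\kappa\Psi$ with $\Psi(x)=I$, and put $\Omega=\Psi(x+1)$. Then $\cE_\kappa=\Psi E(\kappa)\Psi^{-1}$ on $(x,x+1)$, where $E$ is even, entire and symmetric, and
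\begin{equation}
\Omega E\Omega^{-1}-E=N.\label{eqn:mono}
\end{equation}

\emph{Step 2: $\det E\equiv0$.} Fix a real bump function $\varphi$ on $(x,x+1)$ with integral $1$. For a constant matrix $w$ we have $\tr(Ew)=\cE_\kappa(\xi)$, where $\xi=\varphi\Psi w\Psi^{-1}$.

If $\kappa\in S_{4c}$, then $\re\kappa$ is bounded, and the usual Volterra estimate bounds $\Psi^{\pm1}$ in $H^5$ by a power of $1+|\kappa|$. The distance from $\pm\kappa$ to $\Gamma_{5c}$ is at least a constant times $(1+|\kappa|)^{-2}$. So $E$ is polynomially bounded on $S_{4c}$.

Now let $\kappa\in D_{4c}$ with $\re\kappa>0$, and put
$$
Z(y)=\begin{pmatrix}1&1\\m(y,\kappa)&m(y,-\kappa)\end{pmatrix},\qquad
\hat E=Z(x)^{-1}EZ(x),\qquad\hat N=Z(x)^{-1}NZ(x).
$$
We have $\Psi(y)Z(x)=Z(y)\diag(\psi_+,\psi_-)$, where $\psi_\pm'=m(y,\pm\kappa)\psi_\pm$ and $\psi_\pm(x)=1$. Here $e^{\mp\kappa(y-x)}\psi_\pm=1+O(|\kappa|^{-1})$ in $H^5(x,x+1)$. Since $u$ has mean zero, $\Omega_\pm=\psi_\pm(x+1)$ equals $e^{\pm\kappa}(1+O(|\kappa|^{-2}))$, with a constant depending only on $R$. For $c$ large this gives
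\begin{equation}
|\Omega_+^{-1}|\leq e^{-\re\kappa/2},\qquad|\Omega_-|\leq e^{-\re\kappa/2}.\label{eqn:hyp}
\end{equation}

To estimate the diagonal of $\hat E$, take $w=Z(x)\diag(w_1,w_2)Z(x)^{-1}$ with $|w_j|\leq1$. Then $\|\xi\|_{H^5}=O(|\kappa|)$, $\|\xi_{12}\|_{H^5}=O(|\kappa|^{-1})$ and $[\xi]_{\pm\kappa}=0$. The integrand in \eqref{eqn:E} thus has no poles at $\pm\kappa$, and the contour may be moved to $\Gamma_{3c}$. So $\hat E_{11}$ and $\hat E_{22}$ are polynomially bounded. For large real $\kappa$ they are $O(\kappa^{-1})$, since then $|z^2-\kappa^2|\geq\kappa^2/4$ on $\Gamma_{3c}$.

For the other entries, \eqref{eqn:mono} reads
$$
\Omega_+\hat E_{12}\Omega_-^{-1}-\hat E_{12}=\hat N_{12},\qquad
\Omega_-\hat E_{21}\Omega_+^{-1}-\hat E_{21}=\hat N_{21}.
$$
By \eqref{eqn:hyp}, $|\hat E_{jl}|\leq|\hat N_{jl}|/(1-e^{-\re\kappa})$ for $j\neq l$. Since $\hat N=\kappa^{-1}(G,-G^-)^T(F,F^-)$,
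$$
\hat N_{12}=O(|\kappa|^{-3})\,e^{-2t\kappa^3},\qquad\hat N_{21}=O(|\kappa|^{-3})\,e^{2t\kappa^3}.
$$
In particular $E=O(e^{C|\kappa|^3})$. Conjugating $\hat E$ by $\diag(e^{t\kappa^3},e^{-t\kappa^3})$ removes the exponentials without changing the determinant. So the even entire function $\det E$ is polynomially bounded and tends to zero along $\R$. It vanishes identically.

\emph{Step 3: $E\equiv0$.} Take a positive $\kappa\in D_{4c}$ with $N(\kappa)\neq0$. Then $E(\kappa)$ is a non-zero singular quaternionic matrix, so $E=vw$ for a column $v$ and a row $w$. By \eqref{eqn:mono},
$$
N=\begin{pmatrix}\Omega v&v\end{pmatrix}\begin{pmatrix}w\Omega^{-1}\\-w\end{pmatrix}.
$$
As $N$ is singular, so is one of these two factors. Hence the image or the kernel of $E$ is an $\Omega$-invariant right $\H$-line. Since $|\Omega_+|>|\Omega_-|$, the only such lines are spanned by the columns of $Z(x)$. So for one choice of sign,
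$$
(-m(x,\pm\kappa),\ 1)\,E=0\qquad\hbox{or}\qquad E\,(1,\ m(x,\pm\kappa))^T=0.
$$
One of these four relations holds for uncountably many $\kappa$, and therefore on a component of $D$. Lemma~\ref{lem:irrational}, applied to the columns or rows of $E$, gives $E\equiv0$. Then $N\equiv0$ by \eqref{eqn:mono}, a contradiction.
\end{proof}

\section{Global and Singular Solutions}

\subsection{Generic Global Existence}

\begin{theorem}\label{thm:main}
On the line and on the circle, for every $s\geq9$, the data that blow up under \eqref{eqn:KdV} form a set of codimension at least two in $X^s$. The global data form a path-connected dense $G_\delta$ set, which has measure one for every Gaussian measure of full support on $X^s$. For $0\leq s<9$, the global data still form a dense $G_\delta$ set in $X^s$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:criterion}, a datum in the ball $\|u\|_X<R$ blows up exactly when some $I-K(x,t,u)$ is not invertible. By Lemma~\ref{lem:K}(a) and Propositions~\ref{prop:line} and~\ref{prop:circle}, Lemma~\ref{lem:reduce}(b) applies to $\cA=I-K$. Taking the union over $R=1,2,\ldots$ proves the first claim for $s=9$.

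For $s>9$, restrict each $\sigma$ to $X^s$. Its derivative remains onto because $X^s$ is dense in $X$. For every $s\geq0$ the global data form a $G_\delta$ set by Proposition~\ref{prop:local}. The other claims follow from Lemma~\ref{lem:small} and, for $s<9$, from the density of $X$ in $X^s$.
\end{proof}

\subsection{Non-Commutative Solutions That Blow Up}

\begin{theorem}\label{thm:sharp}
Let $\lambda\in\C_\qi$ have non-zero real and imaginary parts, and let $u_*=2\lambda^2\operatorname{sech}^2(\lambda x)$. There is a $C^1$ submanifold $\Sigma\subset H^9(\R;\H)$ of codimension two through $u_*$, all of whose elements blow up. It contains every $\C_\qi$-valued datum near $u_*$. It also contains data with $uu'\not\equiv u'u$.
\end{theorem}
\begin{proof}
For small $b\in\C_\qi$, consider the solution $u^b=2\lambda^2\operatorname{sech}^2(\lambda x+\lambda^3t+b)$. Its poles are the points where $\lambda x+\lambda^3t+b\in\pi\qi(\Z+\frac12)$. Since $\lambda$ and $\lambda^3$ are independent over $\R$ and $\re\lambda\neq0$, there is a first pole $p(b)=(x(b),t(b))$ with $t(b)>0$, and it is an affine function of $b$. The operator $I-K$ of the datum $u^b(\cdot,0)$ is not invertible at $p(b)$. Otherwise \eqref{eqn:recon} would keep $u^b$ bounded near that point for $t<t(b)$.

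We first compute the kernel at $(p(0),u_*)$. Put $\theta=\lambda\tanh(\lambda x)$. Then $z-\theta'(z-\theta)^{-1}$ solves \eqref{eqn:riccati}. For real $z$ with $|z|$ large it equals $m$, since only one solution has $m-z$ small in $H^2$. Hence $m(z-\theta)=z(z-\theta)-\theta'$ on $D$. For a null vector $\rho$, the function $f(z)(z-\theta)$ therefore agrees on $D$ with the entire function
$$
\big(A(z-\theta)+B(z(z-\theta)-\theta')\big)e^{-tz^3}.
$$
This is bounded on both $D$ and $S$, so it is a constant quaternion. If that constant is zero, then $A=B=0$. So the kernel has dimension one. By Lemma~\ref{lem:reduce}(a) and Theorem~\ref{thm:criterion}, $u$ blows up whenever $\sigma(p,u)=0$ for some $p$.

Next, for large real $\kappa$,
$$
(P-Q)^{-1}=\frac{\kappa^2-\lambda^2+u_*/2}{2\kappa(\kappa^2-\lambda^2)}.
$$
The functions $a=w(P-Q)^{-1}$ with $w\in\C_\qi$ solve $a'=Pa+aQ$, and their derivatives fill the plane $\C_\qi u_*'$. By Proposition~\ref{prop:line}, $D_u\sigma$ is injective on this plane. Differentiating $\sigma(p(b),u^b(\cdot,0))=0$ at $b=0$ now shows that $D_p\sigma$ has rank two.

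Let $\Pi$ be the orthogonal projection of $\H$ onto the range of $D_p\sigma$ at $(p(0),u_*)$. Solve $\Pi\sigma(p,u)=0$ for $p=\hat p(u)$ by the implicit function theorem, and put
$$
\Sigma=\{u\hbox{ near }u_*\ :\ (1-\Pi)\,\sigma(\hat p(u),u)=0\}.
$$
The defining map has derivative $(1-\Pi)D_u\sigma$ at $u_*$, which has rank two. So $\Sigma$ is a $C^1$ submanifold of codimension two whose elements blow up.

Let $\cH_0\subset\cH$ consist of the functions with values in $\C_\qi\otimes\C$. For $\C_\qi$-valued data, $K$ preserves both summands of $\cH=\cH_0\oplus\qj\cH_0$. We may thus choose $\rho,h\in\cH_0$, and then $\sigma$ is $\C_\qi$-valued on such data. So $\Pi$ projects onto $\C_\qi$, and all $\C_\qi$-valued data near $u_*$ lie in $\Sigma$.

Finally, let $v$ be the $\qi$-component of $u_*$. Tangency to $\Sigma$ imposes two linear conditions. So there is a real test function $\varphi\not\equiv0$, supported where $v\neq0$, such that $\varphi\qj$ is tangent to $\Sigma$ at $u_*$. The derivative of $uu'-u'u$ in this direction is $2v^2(\varphi/v)'\,\qk\not\equiv0$.
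\end{proof}

\begin{example}
For $\lambda=1+\qi$, the datum $u_*=4\qi\operatorname{sech}^2((1+\qi)x)$ develops a pole at $x=\pi/4$, $t=\pi/8$. No small complex perturbation in $H^9$ prevents blow-up, while a generic small quaternionic perturbation does.
\end{example}

\section{Concluding Remarks}

The closest earlier result is that of \cite{CKSS}, which concerns kernels with one element. Theorem~\ref{thm:sharp} shows that its literal extension, that every singular solution is commutative, is false. What does extend is the codimension. For a breather, the singularity condition $\alpha^{-1}\beta\in\C_\qi$ of \cite{CKSS} consists of two real equations, and Theorems~\ref{thm:kernels} and~\ref{thm:main} show that at least two are needed in general. Other work on the quaternionic equation, such as \cite{CF}, also deals with explicit solutions. I know of no earlier global existence theorem for generic large quaternionic data.

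The description of singularities by a Fredholm operator goes back to Segal and Wilson \cite{SW}. Kotani \cite{Ko} extended their method to unbounded contours. Weyl asymptotics close to the spectrum are studied by Zhang \cite{Zh}, and Rybkin \cite{Ry} reconstructs real $L^2$ solutions from the initial Weyl functions. The KdV results in those three papers are for real data, where positivity rules out singularities. Theorem~\ref{thm:criterion} adapts that approach to a setting without positivity. The contour is replaced there by a non-analytic extension, a device familiar from \cite{MM}. The main new steps are Propositions~\ref{prop:line} and~\ref{prop:circle}, both of which use the fact that $\H$ has no zero divisors.

Several questions remain. The exponent $9$ was chosen to make $K$ continuously differentiable in $x$ and $t$, and the statement about Gaussian measures may well hold down to $L^2$. Sharpness of the codimension has been proved here only on the line. Finally, Theorem~\ref{thm:main} gives no bound as $t\to\infty$, and it would be interesting to know whether a typical solution comes arbitrarily close to being singular.

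\end{document}
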